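# An intrinsic characterization of the stringy Kähler moduli space of the local projective plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define the algebraic locus of a space of stability conditions. It is swept out by the families over algebraic curves that have monodromy in the group of autoequivalences and whose central charge has regular singularities with quasi-unipotent monodromy. The definition uses only the triangulated category.

For the local projective plane, we prove that the algebraic locus is exactly the curve of Π-stability conditions: every non-constant algebraic family is pulled back from the mirror family over the modular curve of $\Gamma_1(3)$. This answers a question of Bayer and Macrì, which goes back to Bridgeland. In particular, the space of stability conditions determines the genus zero Gromov–Witten invariants. We also identify the algebraic locus with the stringy Kähler moduli space for all projective K3 surfaces and for very general principally polarized abelian threefolds.

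## 1. Introduction

### 1.1. Motivation

Mirror symmetry predicts that the stringy Kähler moduli space of a Calabi–Yau manifold embeds into the double quotient $\operatorname{Aut}\backslash\operatorname{Stab}/\mathbb C$ attached to its derived category [Br4, Section 7]. For a threefold, the image has positive codimension, and its equations involve the genus zero Gromov–Witten invariants. Bridgeland raised the problem of recognizing this image from the category alone.

The basic test case is the category $\mathcal D_0$ of complexes on $\operatorname{Tot}\mathcal O_{\mathbb P^2}(-3)$ supported on the zero-section. Bayer and Macrì [BM] described a component $\operatorname{Stab}^\dagger(\mathcal D_0)$. From solutions of the Picard–Fuchs equation of the mirror, they built a $\Gamma_1(3)$-equivariant embedding
$$I\colon \widetilde{\mathcal M}_{\Gamma_1(3)}\hookrightarrow \operatorname{Stab}^\dagger(\mathcal D_0)/\mathbb C .$$
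Its image $M$ is a curve in a complex surface. They single out an intrinsic characterization of $M$ as perhaps the most intriguing question left open by their work [BM, Section 1.7].

The obvious local conditions do not distinguish $M$. Every curve in this surface is Lagrangian, and there is an infinite-dimensional space of germs of curves with the correct monodromy at the large volume limit. Our characterization is global.

### 1.2. Algebraic families

Let $\mathcal D$ be a triangulated category, and let $K$ be a finite rank lattice, a quotient of $K(\mathcal D)$, on which autoequivalences act. Let $\operatorname{Stab}^\dagger$ be a component of the space of stability conditions [Br2] with the support property with respect to $K$. Put $\Sigma=\operatorname{Stab}^\dagger/\mathbb C$, and let $\Gamma$ be the group of automorphisms of $\Sigma$ induced by autoequivalences. The central charge gives a $\Gamma$-equivariant local biholomorphism $Z\colon\Sigma\to\mathbb P(\operatorname{Hom}(K,\mathbb C))$.

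**Definition.** A *family* over a smooth connected algebraic curve $C$ consists of a homomorphism $\pi_1(C)\to\Gamma$ and an equivariant holomorphic map $f\colon\widetilde C\to\Sigma$.

The family is *algebraic* if the following holds at every puncture of $C$, after a finite ramified cover with local coordinate $t$. The monodromy acts on central charges as $\exp N$ with $N$ nilpotent, and the single-valued map
$$\exp\Bigl(-\frac{\log t}{2\pi i}N\Bigr)\cdot (Z\circ f)$$
to $\mathbb P(\operatorname{Hom}(K,\mathbb C))$ extends holomorphically over $t=0$.

The *algebraic locus* $\Sigma^{\rm alg}\subset\Sigma$ is the union of the images of all non-constant algebraic families.

Periods of algebraic varieties always satisfy this condition at the punctures [Sch]. We assume nothing about the genus of $C$, the number of punctures, or the global monodromy, and we impose no Hodge-theoretic positivity.

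### 1.3. The local projective plane

**Theorem 1.** *For $\operatorname{Stab}^\dagger(\mathcal D_0)$ we have $\Sigma^{\rm alg}=M$. More precisely, every non-constant algebraic family over a curve $C$ is the pull-back of the mirror family $I$ along a morphism $C\to\mathcal M_{\Gamma_1(3)}$.*

Thus the category determines the mirror moduli space together with its periods. To express this enumeratively, write normalized central charges as $Z=-\operatorname{ch}_2+a\deg+b\operatorname{rk}$. Any convergent power series $u(q)$ defines, for $\Im a\gg0$, a curve of geometric stability conditions
$$b=-\tfrac12a^2+u(e^{2\pi ia}).$$

**Corollary 2.** *This curve lies in the image of an algebraic family if and only if*
$$u(q)=-\frac18-\frac3{4\pi^2}\sum_{d\ge1}d\,N_d\,(-q)^d,$$
*where $N_d=3,-\frac{45}8,\frac{244}9,\dots$ are the genus zero Gromov–Witten invariants of the local $\mathbb P^2$.*

The idea of the proof is that $M/\Gamma$ behaves like a curve of negative self-intersection which generates the second rational homology. We make this precise by constructing a linking number with $M$ for loops in $\Sigma/\Gamma$.

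Consider an algebraic family not contained in $M$. The linking numbers around its punctures and around its intersections with $M$ add up to zero. We show that each of them is non-negative, and that it is positive at a large volume limit. Hence the family has no large volume limit, and a maximum principle forces it to be constant.

There are two main difficulties. The linking number has to extend across infinitely many loci where the central charge is real; here the Markov equation enters. Also, a family could a priori cross infinitely many walls near a puncture.

### 1.4. Compact Calabi–Yau manifolds

The same definition gives the expected answer in two compact cases.

**Theorem 3.**

(a) *For a projective K3 surface and Bridgeland's component, $\Sigma^{\rm alg}$ is the locus where the central charge is isotropic for the Mukai pairing.*

(b) *For a principally polarized abelian threefold $(A,H)$ with $\operatorname{End}A=\mathbb Z$, and the component constructed in [BMS], $\Sigma^{\rm alg}$ is the locus of central charges $-\int_Ae^{-xH}\operatorname{ch}$ with $\Im x>0$.*

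*In both cases, every non-constant family lies in this locus, without any condition at the punctures.*

### 1.5. Relation to existing work

The space $\operatorname{Stab}^\dagger(\mathcal D_0)$ was first studied in [Br1]. We rely on [BM] for its chamber structure and for the existence of $M$; Theorem 1 is the corresponding uniqueness statement. Bousseau, Descombes, Le Floch and Pioline [BDLP] studied wall-crossing along $M$ in detail, taking the mirror periods as input.

Describing a stability condition by the kernel of its central charge is an idea from [BM, Section 2], developed in [Li1, LZ]. Our coordinates $(B,y)$ are those of [Li1, LZ], and are called $(s,w)$ in [BDLP]. The role of exceptional triples in this plane is also explained in [Li1].

For K3 surfaces, the isotropic locus is the space of reduced stability conditions of [BB]. Bilinear equations of this kind are used in [FKY] as well. They impose no condition in odd dimension, where the Euler form is skew-symmetric. To our knowledge, Theorem 1 is the first intrinsic characterization in a case where the equations of the stringy Kähler moduli space have instanton corrections.

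### 1.6. Open questions

Stability conditions are now known to exist on every smooth projective variety [Li2], so the algebraic locus can be studied for projective Calabi–Yau threefolds. If the embedding predicted by mirror symmetry exists, then its image lies in $\Sigma^{\rm alg}$ by the nilpotent orbit theorem. We expect equality for the quintic. Our method needs a global description of $\Sigma$, and does not prove this.

The proof of Theorem 1 uses the condition at the punctures. We do not address whether that condition is automatic.

### 1.7. Plan of the paper

Section 2 recalls the chamber structure and proves the maximum principle. In Section 3 we find a continuous invariant equation for $M$ away from the real locus. Section 4 constructs the linking number, and Section 5 estimates it at the punctures. Theorem 1 and Corollary 2 are proved in Section 6, and Theorem 3 in Section 7. Appendix A collects the facts on exceptional bundles that we use.

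### 1.8. Notation

In Sections 2–6, $\mathcal D=\mathcal D_0$ and $K=K(\mathcal D_0)\cong K(\mathbb P^2)$. A class has Chern character $(r,d,c)$, and $\delta$ is the class of a point. An exceptional bundle $E$ on $\mathbb P^2$ has rank $r_E$, slope $\mu_E$ and discriminant $\Delta_E=\frac12(1-r_E^{-2})$. We write $\operatorname{ST}_E$ for the twist at its push-forward, and $L$ for the tensor product with $\mathcal O(1)$. The symbol $\chi$ denotes the Euler form of $\mathbb P^2$, and $\delta^{DP}\colon\mathbb R\to[\frac12,1]$ is the Drézet–Le Potier function.

## 2. Chambers and walls

We normalize central charges as $Z=-c+ad+br$. If $\Im a>0$, then the kernel of $Z$ on $K_{\mathbb R}$ is spanned by $(1,B,y)$, where
$$B=-\frac{\Im b}{\Im a},\qquad y=aB+b .$$
We put $\Delta=\frac12B^2-y$. With $h=\Im a$ and $u=b+\frac12a^2$, a direct computation gives
$$B=\Re a-\frac{\Im u}h,\qquad \Delta=\frac{(\Im u)^2}{2h^2}-\Re u-\frac{h^2}2. \tag{2.1}$$
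Let $\Sigma_{\mathbb R}\subset\Sigma$ be the locus where $a$ and $b$ are real, and put $\Sigma^\times=\Sigma\setminus\Sigma_{\mathbb R}$. The following statement collects Theorems 2.5, 5.1 and 8.1, Propositions 3.3 and 8.4, Corollary 5.2, Lemma 8.3, and Remarks 6.9 and 7.2 of [BM].

**Theorem 2.1** (Bayer–Macrì).

(a) *The space $\Sigma$ is identified with a component of $\{Z(\delta)=-1\}\subset\operatorname{Stab}^\dagger$, and $(a,b)\colon\Sigma\to\mathbb C^2$ is a local biholomorphism. The group $\Gamma\cong\Gamma_1(3)$ is generated by $L$ and $\operatorname{ST}_{\mathcal O}$, and contains every $\operatorname{ST}_E$.*

(b) *The open set $U$ where skyscraper sheaves are stable of phase $1$ maps isomorphically onto the set given by*
$$\Im a>0,\qquad\Delta<\delta^{DP}(B),\qquad \Delta<\Delta_E\ \text{ if } B=\mu_E .$$
*Its stabilizer is generated by $L$. Distinct translates of $U$ are disjoint, and their closures form a locally finite cover of $\Sigma$.*

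(c) *The set $\partial U\cap\Sigma^\times$ is a locally finite disjoint union of hypersurfaces $W_E^\pm$, two for each exceptional bundle. Each is closed in $\Sigma^\times$ and maps isomorphically onto*
$$\Im a>0,\qquad B=\mu_E,\qquad\Delta_E<\Delta<1-\Delta_E .$$
*Near $W_E^+$, the side $\Im Z(E)>0$ lies in $U$ and the other side in $\operatorname{ST}_EU$. Moreover $W_E^-=\operatorname{ST}_E^{-1}W_E^+$.*

(d) *The heart of a point of $\overline U\cap\Sigma_{\mathbb R}$ has finite length, with simple objects $E_0[2],E_1[1],E_2$ for an exceptional triple $(E_0,E_1,E_2)$.*

A *chamber* is a translate of $U$. A *wall* is a translate $gW_E^\pm$, and its *class* is $g[E]$. The *strata* are the chambers, the walls, and the components of $\Sigma_{\mathbb R}$.

The Euler form of $\mathcal D_0$ is $3(rd'-dr')$. Putting $p=-r_EZ(E)$, we find
$$L\colon(a,b)\mapsto(a+1,\;b-a-\tfrac12),\qquad \operatorname{ST}_E^{-1}\colon(a,b)\mapsto(a+3p,\;b-3p\mu_E). \tag{2.2}$$
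On $W_E^\pm$ we have $p=r_E^2(\Delta-\Delta_E)\in(0,1)$. In the $(B,y)$-plane, $W_E^+$ and $W_E^-$ are the left and right sides of a vertical slit. They are glued by a map that preserves $B$, $y$ and $\Im a$, and adds $3p$ to $a$.

By (b) and (c), an element of $\Gamma$ that sends a point of $W_E^+$ into $\overline U$ has the form
$$L^m\quad\text{or}\quad L^m\operatorname{ST}_E^{-1}. \tag{2.3}$$
So $L$ and the gluing maps account for all identifications in $\overline U\cap\Sigma^\times$. In particular, $e^{2\pi iB}$ extends to a continuous invariant function on $\Sigma^\times$, and $p$ to one on the union of the walls. Likewise $\Im a|_{\overline U}$ extends to a continuous invariant function $h\colon\Sigma\to\mathbb R_{\ge0}$, which vanishes exactly on $\Sigma_{\mathbb R}$.

**Lemma 2.2.** *Let $T$ be a component of $\Sigma_{\mathbb R}$. Then $Z$ is bounded on $T$, and $T$ meets the closures of only finitely many strata. In a neighborhood of $T$, the stratum containing a point depends only on the ray spanned by $\Im Z$.*

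*Proof.* The heart $\mathcal A$ is constant along $T$ by [BM, Lemma 5.3], and we may assume that it is as in Theorem 2.1(d). Applying $\chi(-,E_0)$ and $\chi(E_2,-)$ gives $\delta=r_{E_0}[E_0]-n[E_1]+r_{E_2}[E_2]$, and $n>0$ by comparing ranks. The simple objects have negative central charge and $Z(\delta)=-1$, so $Z$ is bounded.

Near $T$ we have $\mathcal P((\frac12,\frac32])=\mathcal A$. There, (semi)stability in phase $1$ is King (semi)stability in $\mathcal A$ for the weight $\Im Z$. Chambers and walls are defined by such conditions on the objects $g\,k(x)$ and $gE$ [BM, Theorem 5.1]. This proves the last claim. The second claim then follows from local finiteness at one point of $T$. $\square$

**Proposition 2.3.** *The function $h$ is plurisubharmonic. A family over an algebraic curve on which $h$ is bounded is constant.*

*Proof.* Near $W_E^+$, formula (2.2) gives
$$h=\Im a+3\max(0,\Im p),$$
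where $p=-r_EZ(E)$ is holomorphic. Hence $h$ is plurisubharmonic on $\Sigma^\times$. At points of $\Sigma_{\mathbb R}$ the sub-mean inequality holds because $h\ge0$ vanishes there.

If $h\circ f$ is bounded, it is therefore a constant $h_0$. If $h_0=0$, then $Z\circ f$ is real, hence constant. Assume $h_0>0$.

Suppose that $f$ meets a wall, say $W_E^+$. Near that point $\max(0,\Im p)$ is harmonic and non-negative, and it has a zero. So it vanishes identically. Then $\Im p$ has a local maximum, so $p$ is constant, and so is $a$. Thus $f$ is constant.

Otherwise we may assume that $f$ takes values in $U$. Then $a$ is constant and the monodromy is trivial. By (2.1) and $\Delta<1$, the real part of $u$ is bounded below. Hence $u$ is constant as well. $\square$

## 3. An equation for the mirror curve

In this section we construct a continuous invariant function on $\Sigma^\times$ whose zero set is $M\cap\Sigma^\times$.

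Let $z$ be the usual coordinate on $\mathcal M_{\Gamma_1(3)}$, and let $D=\mathbb C\setminus\mathbb R_{\le0}$ be the fundamental domain used in [BM]. Let $\overline D$ be obtained from $D$ by adding the upper and lower banks of $\mathbb R_{<0}$. We write $z^\pm$ for the two copies of a point $z<0$.

**Theorem 3.1** ([BM, Section 9.2, Theorem 9.3 and Appendix C]). *The coordinates $a,b$ of $I$ satisfy the Picard–Fuchs equation and extend continuously to $\overline D$. They have the following properties.*

(a) *$I(D)\subset U$, and $\Im a>0$ on $\overline D$. We have $-1<B<0$ on $D$, $B=0$ on the upper bank, and $B=-1$ on the lower bank.*

(b) *The function $q=e^{2\pi ia}$ is a local coordinate at $z=0$, and $u=u_M(q)$ is holomorphic there, with $u_M(0)=-\frac18$.*

(c) *As $z\to\infty$, $I(z)$ tends to the orbifold point $o\in\Sigma_{\mathbb R}$, where $(a,b)=(-\frac12,-\frac13)$.*

(d) *The function $b$ vanishes at $(-\frac1{27})^+$. We have $L\,I(z^-)=I(z^+)$ for $-\frac1{27}<z<0$, and $L\,I(z^-)=\operatorname{ST}_{\mathcal O}^{-1}I(z^+)$ for $z<-\frac1{27}$.*

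Let $y_M\colon\mathbb R\to\mathbb R$ be linear on each interval $[m,m+1]$, with $y_M(m)=\frac12m^2-\frac13$ for $m\in\mathbb Z$. Its slope on $[m,m+1]$ is $m+\frac12$, and
$$\tfrac12B^2-y_M(B)\le\tfrac13. \tag{3.1}$$
Let $U_m$ be the closure in $\Sigma^\times$ of $U\cap\{m<B<m+1\}$.

**Lemma 3.2.**

(a) *The map $(B,y)$ is a homeomorphism from $\overline D$ onto $\{-1\le B\le0,\ y>y_M(B)\}$.*

(b) *A sequence in $U_{-1}$ whose central charges converge to that of $o$ converges to $o$.*

*Proof.* (a) Fix $(B_1,y_1)\in\mathbb R^2$. On $D$ we have
$$aB_1+b-y_1=a\,(B_1-B)-(y_1-y).$$
The left side is a non-constant holomorphic function of $z$. The real linear map $(s,s')\mapsto as-s'$ preserves orientation, because $\Im a>0$. Hence the preimages of $(B_1,y_1)$ are isolated, and the local degree at each of them is the order of vanishing of the left side. In particular, $(B,y)$ is an open map on $D$.

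The banks map to the two sides of the strip $-1\le B\le0$. As $z\to0$ we have $y\to+\infty$ by (2.1). As $z\to\infty$, the point $(B,y)$ approaches the segment $y=-\frac12B-\frac13=y_M(B)$. So the degree is $1$ above this segment and $0$ below it. By openness, no point of $D$ maps to the segment. Thus $D$ maps bijectively onto the open region above it.

On the upper bank $y=b$ is real, while $\Im b>0$ on $D$. By Schwarz reflection, $b$ extends holomorphically across the whole upper bank, with non-zero derivative. So $y$ is strictly monotone there. The same argument applies to $b-a$ on the lower bank. The map is therefore a proper continuous bijection.

(b) By (a), every value $B\in(-1,0)$ is attained by points of $I(D)$ arbitrarily close to $o$. By Lemma 2.2, all points near $o$ with $\Im a>0$ and $-1<B<0$ lie in $U$. The claim follows, since a point of $U$ is determined by its central charge. $\square$

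The coordinate $a$ on $L^{m+1}I(\overline D)$ is thus a function $A_m(B,y)$. It extends continuously to $\{m\le B\le m+1,\ y\ge y_M(B)\}$, with
$$\Im A_m>0\ \text{ if } y>y_M(B),\qquad A_m=m+\tfrac12\ \text{ if } y=y_M(B). \tag{3.2}$$
Fix a continuous function $\zeta\colon\mathbb R_{\ge0}\to[0,1]$ with $\zeta(0)=1$ and $\zeta(\eta)=0$ for $\eta\ge\frac1{24}$. For $m\le B\le m+1$, $y\in\mathbb R$ and $a\in\mathbb C$, put $\eta=y_M(B)-y$ and define
$$w_m(B,y,a)=\begin{cases}a-A_m(B,y)&\text{if }\eta\le0,\\[2pt] \zeta(\eta)\bigl(\Re a-B-(1+3\eta)(m+\frac12-B)\bigr)+i\,\Im a&\text{if }\eta\ge0.\end{cases}$$
This function is continuous by (3.2).

**Lemma 3.3.** *Let $E$ be exceptional, and put $p=r_E^2\max(0,\frac12\mu_E^2-y-\Delta_E)$. Then*
$$w_{m}(\mu_E,y,a)=w_{m'}(\mu_E,y,a+3p),$$
*where $m=\lceil\mu_E\rceil-1$ and $m'=\lfloor\mu_E\rfloor$.*

*Proof.* If $r_E\ge2$, then $m=m'$, and we may assume $p>0$. By (3.1) we have $\eta\ge\frac38-\frac13=\frac1{24}$. So both sides equal $i\,\Im a$.

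If $r_E=1$, then $p=\max(0,\frac13+\eta)$. For $\eta\le0$, Theorem 3.1(d) and (2.2) give $A_{m'}-A_m=3p$. For $\eta\ge0$, the term subtracted from $\Re a$ increases by $1+3\eta=3p$. $\square$

**Proposition 3.4.** *There is a continuous $\Gamma$-invariant function $w\colon\Sigma^\times\to\mathbb C$ that equals $w_m(B,y,a)$ on $U_m$. Its zero set is $M\cap\Sigma^\times$. The curve $M$ is closed in $\Sigma$, and $M\cap\Sigma_{\mathbb R}=\Gamma o$.*

*Proof.* The functions $w_m$ are compatible with $L$ by construction, and with the gluing maps by Lemma 3.3. So they define $w$.

A zero of $w$ in $U_{-1}$ has $y>y_M(B)$ and $a=A_{-1}(B,y)$. By (3.1), it lies on no wall of a bundle of rank at least $2$, so it is determined in $U_{-1}$ by its central charge. Hence the zeros in $U_{-1}$ are exactly the points $I(z)$ with $z\in\overline D$, $z\ne(-\frac1{27})^\pm$.

Finally, suppose that points of $M\cap\Sigma^\times$ converge to a point of $\Sigma_{\mathbb R}$. After translating and passing to a subsequence, they lie in $\overline U$. Since $a,b$ are bounded and $\Delta<1$, the values of $B$ are bounded. So we may assume that the points lie in $U_{-1}$. Then $\Im a\to0$ forces $z\to\infty$, and the limit is $o$. $\square$

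## 4. The linking number

By a *loop* we mean a continuous map $\gamma\colon\mathbb R\to\Sigma$ together with $g\in\Gamma$ such that $\gamma(s+1)=g\gamma(s)$. If $\gamma$ avoids $M\cup\Sigma_{\mathbb R}$, we let $\nu(\gamma)\in\mathbb Z$ be the winding number along $\gamma([0,1])$ of the invariant function
$$w^3e^{2\pi iB}.$$
The exponent $3$ is chosen so that the winding numbers of the two factors around $\Sigma_{\mathbb R}$ cancel. This cancellation is the main point of the following theorem.

**Theorem 4.1.** *The number $\nu$ extends to a homotopy invariant of loops in $\Sigma\setminus M$, with the following properties.*

(a) *Let $S$ be a compact oriented surface, and let $\widetilde S\to\Sigma\setminus M$ be equivariant for a homomorphism $\pi_1(S)\to\Gamma$. Then the values of $\nu$ on the boundary components of $S$ add up to zero.*

(b) *On the boundary of a disc in $\Sigma$, the value of $\nu$ is three times the intersection number of the disc with $M$.*

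Along a small loop around $\Sigma_{\mathbb R}$, the point $(B,y)$ follows a polygon. We first study these polygons.

**Definition 4.2.** A *periodic trajectory* is a continuous piecewise linear function $Y\colon\mathbb R\to\mathbb R$, with a discrete set of breaks, that satisfies the following conditions. The function $\Delta_Y(B)=\frac12B^2-Y(B)$ has a positive integer period. Breaks occur only at exceptional slopes. For every exceptional bundle $E$,
$$Y'(\mu_E+)-Y'(\mu_E-)=3p_E,\qquad p_E=r_E^2\max\bigl(0,\Delta_Y(\mu_E)-\Delta_E\bigr), \tag{4.1}$$
and $p_E\le1$.

The function $y_M$ is an example. To a linear piece $Y=aB+b$ we attach the real central charge $Z=-c+ad+br$. If $\mu_E$ lies in the domain of the piece, then $p_E=\max(0,-r_EZ(E))$.

**Proposition 4.3.** *Let $Y\ne y_M$ be a periodic trajectory. Then $\varphi=Y-y_M$ has period $3$, and $\{\varphi>0\}$ is a single non-empty proper arc in $\mathbb R/3\mathbb Z$.*

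*Proof.* Call an exceptional triple $(E_0,E_1,E_2)$ *adapted* if $Y$ is linear on $[\mu_{E_0},\mu_{E_2}]$, with a central charge satisfying
$$Z(E_0)\le0,\qquad Z(E_1)\ge0,\qquad Z(E_2)\le0. \tag{4.2}$$

*Step 1: there is an adapted triple.* Over a period of length $n$, the slope $Y'$ increases by $n$. Each break contributes at most $3$. So either there are consecutive breaks $\alpha<\beta$ with $\beta-\alpha<3$, or all gaps have length $3$ and all breaks have $p=1$. In the second case, let $\alpha<\beta$ be any consecutive breaks. Let $Z$ be the central charge on $[\alpha,\beta]$, and let $E_\alpha,E_\beta$ be the exceptional bundles of these slopes. Then $Z(E_\alpha)<0$ and $Z(E_\beta)<0$, while $Z(F)\ge0$ for every exceptional $F$ with $\alpha<\mu_F<\beta$.

In the first case, (A4) gives a triple $(G,G',E_\beta)$ with $\mu_G\le\alpha<\mu_{G'}$. We claim that $\mu_G=\alpha$, so that this triple is adapted. Suppose not, and put $Z_1=-\chi(-,G)/r_G$. Then $Z_1(G')=Z_1(E_\beta)=0$, and $Z_1(E_\alpha)\ge0$ by (A2). Since $Z-Z_1$ vanishes on $\delta$, the quotient $(Z-Z_1)/r$ is an affine function of the slope. It is non-negative at $\mu_{G'}$ and negative at $\beta$, hence positive at $\alpha$. This gives $Z(E_\alpha)>0$, a contradiction.

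In the second case $E_\alpha=E_\beta(-3)$. Then $Z=-\chi(E_\beta,-)/r_{E_\beta}$, as both sides agree on $\delta$, $E_\alpha$ and $E_\beta$. Any triple ending in $E_\beta$ is adapted.

*Step 2: the breaks lie on a helix.* We first note that (4.2) implies $Z(F)\ge0$ for every exceptional $F$ with $\mu_{E_0}<\mu_F<\mu_{E_2}$. Indeed, write $[F]=\sum n_i[E_i]$. By (A2), $n_0=\chi(F,E_0)\le0$ and $n_2=\chi(E_2,F)\le0$. Comparing ranks gives $n_1>0$.

Now let $(E_0,E_1,E_2)$ be adapted, and let $E_0',E_1'$ be the right mutations of $E_0,E_1$ through $E_2$. By (2.2) and (4.1), the central charge just to the right of $\mu_{E_2}$ is $Z'=Z\circ\operatorname{ST}_{E_2}$. Since $\operatorname{ST}_{E_2}[E_i']=-[E_i]$, we have
$$\bigl(Z'(E_2),-Z'(E_0'),Z'(E_1')\bigr)=\bigl(Z(E_2),Z(E_0),-Z(E_1)\bigr). \tag{4.3}$$
So $Z'$ satisfies (4.2) for $(E_2,E_0',E_1')$. By the preceding paragraph, $Y$ has no break strictly between $\mu_{E_2}$ and $\mu_{E_1'}$. Hence this triple is adapted too.

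Iterating, we get adapted triples with outer terms $(F_j,F_{j+1})$ for $j\ge0$, where $F_0=E_0$, $F_1=E_2$ and $F_2=E_1'$. By (A3), each $(F_j,F_{j+1},F_{j+2})$ is exceptional and $F_{j+3}=F_j(3)$. Write $\mu_j,r_j,p_j$ for the corresponding numbers. Formula (4.3) is a cyclic permutation, so $p_{j+3}=p_j$. Moreover $\Delta_Y(\mu_j)=\Delta_{F_j}+p_j/r_j^2$. Thus $\Delta_Y$ has period $3$ on a half-line, and hence everywhere. It follows that $\varphi$ has period $3$, and that $p_0+p_1+p_2=1$.

*Step 3: the sign of $\varphi$.* If all $r_j=1$, then $\varphi$ is linear between consecutive integers. Its three values $\frac13-p_j$ add up to zero and are not all zero. The claim follows.

Otherwise, shift the indices so that $r_1\ge2$ is the largest rank. The ranks are not all equal, by the Markov equation. So (A3) gives
$$\mu_2-\mu_0=\frac{r_2}{r_0r_1}+\frac{r_0}{r_1r_2}<\frac1{r_0}+\frac1{r_2}.$$
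Since $\mu_j\in\frac1{r_j}\mathbb Z$, there is no integer strictly between $\mu_0$ and $\mu_2$. Hence $y_M$ is linear on $[\mu_0,\mu_2]$, and $\varphi$ is convex there. Moreover $\varphi(\mu_1)<0$, by (3.1) and $\Delta_Y(\mu_1)\ge\frac38$.

On $[\mu_2,\mu_3]$ the function $Y$ is linear, so $\varphi$ is concave. This interval has length at least $2$, so its interior contains an integer $m$. There is no break at $m$. Hence $\Delta_Y(m)\le0$, and $\varphi(m)\ge\frac13$.

Thus $\{\varphi\le0\}$ is a non-empty interval in $[\mu_0,\mu_2]$, and $\{\varphi>0\}$ is a non-empty interval in $[\mu_2,\mu_3]$. This proves the claim. $\square$

The next lemma will be used both around $\Sigma_{\mathbb R}$ and at punctures. In it, $Z^0$ need not be the central charge of a stability condition.

**Lemma 4.4.** *Let $\gamma_k$ be smooth loops in $\Sigma^\times\setminus M$, with the same $g$, transverse to the walls. Assume that:*

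(i) *the sets $\gamma_k([0,1])$ lie in a fixed finite union of strata;*

(ii) *$Z\circ\gamma_k$ converges uniformly on $[0,1]$ to a constant real central charge $Z^0$;*

(iii) *no sequence $\gamma_k(s_k)$ with $s_k\in[0,1]$ accumulates at a point of $\Gamma o$.*

*Then $\nu(\gamma_k)=0$ for infinitely many $k$.*

*Proof. Step 1: unfolding.* Write $\gamma_k(s)=g_s\sigma_s$ with $\sigma_s\in\overline U$. Here $g_s$ is piecewise constant, and is multiplied on the right by $\operatorname{ST}_E^{\pm1}$ when $\sigma_s$ exits through $W_E^\pm$. Let $a,B,y$ be the coordinates of $\sigma_s$. Let $a^0,b^0$ be those of $g_s^{-1}Z^0$, and put $y^0=a^0B+b^0$.

The functions $B,y,y^0$ are continuous in $s$. We have $\sigma_{s+1}=L^n\sigma_s$ for an integer $n=n_k$, and $gZ^0=Z^0$ by (ii). By (i), only finitely many pairs $(a^0,b^0)$ occur modulo $L$. For each of them, the inequality $\Delta<1$ bounds $B$. Hence $a-a^0$ and $y-y^0$ tend to zero uniformly.

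Let $R$ be the set consisting of the integers and the slopes $\mu_E$ for which some $\gamma_k$ meets a translate of $W_E^+$. It is finite modulo $\mathbb Z$. When $B(s)=\mu_E\in R$, the number $r_E^2(\frac12B^2-y-\Delta_E)$ lies in $(0,1)$ if $\sigma_s$ is on a wall, and is negative otherwise. With $y^0$ in place of $y$, this number takes finitely many values. For large $k$ it therefore lies in $[0,1]$ in the first case, and is non-positive in the second.

Consequently, the line $a^0B+b^0$ changes only when $B$ passes through $R$. It then changes according to (4.1), in whichever direction $B$ moves. So
$$y^0(s)=Y(B(s)),\qquad a^0(s)=Y'(B(s))$$
for a piecewise linear function $Y\colon\mathbb R\to\mathbb R$ that breaks only in $R$ and obeys (4.1) there. Such a function is determined by one linear piece. Modulo $L$ there are finitely many possibilities, so we may pass to a subsequence for which $Y$ is independent of $k$.

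*Step 2: comparison.* Put $\varphi=Y-y_M$ and
$$w^0(B)=w_{\lfloor B\rfloor}\bigl(B,Y(B),Y'(B+)\bigr),\qquad \widehat w=w^0+i\max(0,-\varphi).$$
Both functions are continuous by Lemma 3.3. Also $w(\gamma_k(s))-w^0(B(s))\to0$ uniformly. We claim that there is $\varepsilon>0$ such that, for large $k$ and all $s$,
$$\varphi(B(s))\le-\varepsilon\quad\text{or}\quad|w^0(B(s))|\ge\varepsilon. \tag{4.4}$$

Suppose not, and choose points $s_k$ where (4.4) fails with $\varepsilon\to0$. Using $L$ and passing to a subsequence, we may assume that $\sigma_{s_k}\in U_{-1}$, that $g_{s_k}$ is constant, and that $B(s_k)$ converges. In the limit $y^0\ge y_M(B)$ and $a^0=A_{-1}(B,y^0)$. As $a^0$ is real, (3.2) gives $(a^0,b^0)=(-\frac12,-\frac13)$. By Lemma 3.2(b), $\sigma_{s_k}\to o$. This contradicts (iii).

For large $k$, the linear homotopy from $w(\gamma_k(s))$ to $\widehat w(B(s))$ avoids zero. In the first case of (4.4), both ends lie in the upper half-plane. In the second case, it suffices to note that $w^0$ is real wherever $\varphi\le0$. So we may compute the winding number of $w$ using $\widehat w\circ B$.

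*Step 3: the winding number.* If $n_k=0$, then $B(s)$ is a closed path in an interval on which $\widehat w$ does not vanish. Hence $\nu(\gamma_k)=0$.

We may therefore assume that $n_k\ne0$ for all large $k$. Then $\Delta_Y$ is periodic, and $B(s)$ takes every real value. For $\mu_E\notin R$, letting $k\to\infty$ gives $\Delta_Y(\mu_E)\le\Delta_E$. So $Y$ is a periodic trajectory, and $Y\neq y_M$ by (4.4).

By Proposition 4.3, $\{\varphi>0\}$ is one arc $(B_1,B_2)$ modulo $3$. By (3.2), $\widehat w$ lies in the lower half-plane on this arc, and in the closed upper half-plane outside it. At the endpoints,
$$\widehat w(B_1)=\varphi'(B_1+)>0,\qquad\widehat w(B_2)=\varphi'(B_2-)<0.$$
So $\widehat w$ has winding number $-1$ over an interval of length $3$. Along $\gamma_k$, the winding number of $w$ is therefore $-n_k/3$. That of $e^{2\pi iB}$ is $n_k$, and so $\nu(\gamma_k)=0$. $\square$

*Proof of Theorem 4.1.* The locus $\Sigma_{\mathbb R}$ is a closed invariant submanifold of real codimension two. Let $Z^0$ be the central charge of a point of $\Sigma_{\mathbb R}\setminus M$. Apply Lemma 4.4 to the nearby circles $\Re Z=Z^0$, $|\Im Z|=1/k$. This shows that $\nu$ vanishes on meridians of $\Sigma_{\mathbb R}\setminus M$.

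In (a), suppose first that the boundary avoids $\Sigma_{\mathbb R}$. Regard the map as a section of a flat $\Sigma$-bundle over $S$, and make it transverse to $\Sigma_{\mathbb R}$. After removing finitely many small discs, $w^3e^{2\pi iB}$ is a nowhere vanishing function on $S$. The removed discs contribute zero, so the sum in (a) vanishes. Applied to annuli, this shows that $\nu$ extends to all loops in $\Sigma\setminus M$ by perturbation, and is homotopy invariant. Then (a) holds in general.

For (b), since $M$ is connected, it is enough to compute $\nu$ on one meridian. Through a point of $I(D)$, take the holomorphic disc on which $(B,y)$ is constant, with coordinate $a$. It is transverse to $M$, because the zeros in the proof of Lemma 3.2(a) are simple. On this disc $w=a-A_{-1}(B,y)$, so $\nu=3$. $\square$

## 5. Behavior at a puncture

This section is devoted to the following estimate.

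**Theorem 5.1.** *Let $f$ be an algebraic family whose image is not contained in $M$, and fix a puncture. There are arbitrarily small counterclockwise circles around it, disjoint from $f^{-1}(M)$, on which $\nu\ge0$. If $h\circ f$ is unbounded near the puncture, they can be chosen with $\nu>0$.*

A finite cover multiplies $\nu$ by its degree. So we may assume that the monodromy $g$ is unipotent on $K$. Write $t=e^{2\pi i\tau}$, so that $f(\tau+1)=gf(\tau)$ for $\Im\tau\gg0$. For $e\in K_{\mathbb R}$, the definition of an algebraic family gives
$$Z(e)=\alpha_0(t)+\alpha_1(t)\tau+\alpha_2\tau^2, \tag{5.1}$$
with $\alpha_0,\alpha_1$ meromorphic at $0$. The transpose of $N$, which we also call $N$, satisfies $N^2K\subset\mathbb Q\delta$. Hence $\alpha_2$ is constant, and if $\alpha_2=0$, then $\alpha_1=Z(Ne)$.

A *strip* will mean a set on which $\Re\tau$ ranges over a compact interval and $\Im\tau$ over a half-line. On every strip, a non-zero function (5.1) is asymptotic to a non-zero multiple of some $t^m\tau^j$. In particular, it has a limit in $\mathbb C\cup\{\infty\}$, independent of the strip.

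**Lemma 5.2.** *Above some height, $f$ maps any given strip into a finite union of strata.*

*Proof.* We distinguish two cases.

*Case 1: for some $e\notin\mathbb R\delta$, either a coefficient in (5.1) has a pole, or $Z(e)$ has a real limit.*

The asymptotics show that $\Im Z(e)$ has zeros of arbitrarily large height in a strip. On strips, the functions (5.1) are definable in the o-minimal structure $\mathbb R_{\rm an,exp}$ [DMM]. So there is a bounded continuous definable function $\xi$ such that $\Im Z(e)=0$ on the curve $\Re\tau=\xi(\Im\tau)$, $\Im\tau\ge c$. After increasing $c$, this curve is either contained in $f^{-1}(\Sigma_{\mathbb R})$ or disjoint from it.

In both cases its image lies in one stratum. This is clear in the first case. In the second, the kernel of $\Im Z$ along the curve is the span of $\delta$ and $e$. If the curve meets a wall of class $S$, then $\Im Z(S)$ vanishes along the whole curve, which therefore stays in that wall.

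Let
$$T=\{\tau:\ \Im\tau\ge c,\ \ 0\le\Re\tau-\xi(\Im\tau)\le1\}.$$
Then $f(\partial T)$ meets finitely many strata. The definable set $T\cap f^{-1}(\Sigma_{\mathbb R})=T\cap\{\Im Z=0\}$ has finitely many components. By Lemma 2.2, only finitely many walls either meet $f(\partial T)$ or have a point of $f(T)\cap\Sigma_{\mathbb R}$ in their closure.

Suppose that another wall, of class $S$, meets $f(T)$. Its preimage $\Omega\subset T$ is closed and disjoint from $\partial T$. Near each of its points it is defined by $\Im Z(S)=0$. The function $Z(S)$ is not constant, since otherwise $\Omega$ would be open and closed in $T$. By the open mapping theorem, its values on $\Omega$ form a non-empty open subset of $(-1,0)$.

The supremum and the infimum of this set are distinct and not attained. So both are approached as $\Im\tau\to\infty$ in $T$. This contradicts the existence of a limit of $Z(S)$. Hence $f(T)$ meets finitely many walls, and therefore finitely many strata. Above height $c$, any strip is covered by finitely many translates of $T$.

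*Case 2: there is no such $e$.*

Then $f$ avoids $\Sigma_{\mathbb R}$ or, if it does not, Case 1 applies in substance. More precisely, the proof of Case 1 only used that some $\Im Z(e)$, with $e\notin\mathbb R\delta$, has zeros of arbitrarily large height in a strip. This holds whenever $f$ meets $\Sigma_{\mathbb R}$ at arbitrarily large height. So we may assume that $f$ avoids $\Sigma_{\mathbb R}$ on a half-plane $\Im\tau\ge c$.

Let $S$ be the class of a wall, and expand $Z(S)$ as in (5.1). If $\alpha_2\ne0$ or $\alpha_1(0)\ne0$, then $Z(S)\to\infty$ as $\Im\tau\to\infty$, uniformly in $\Re\tau$. Otherwise $\alpha_1=Z(NS)$ tends to zero. By our assumption $NS\in\mathbb R\delta$, so $\alpha_1=0$. Then $Z(S)=\alpha_0(t)$ tends uniformly to a non-real number. In either case, the preimage of the wall has bounded height.

The preimage of the $g$-orbit of this wall thus descends to a compact subset of the punctured disc $0<|t|\le e^{-2\pi c}$. If this subset is non-empty, then $p$ attains a maximum on it. Since $Z(S)$ is not constant, the open mapping theorem places this maximum on the boundary circle. By local finiteness, only finitely many $g$-orbits of walls are met. Each is met only up to a bounded height. So $f$ takes values in a single chamber for $\Im\tau\gg0$. $\square$

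We will use the following observation twice.

**Remark 5.3.** Suppose that an open subset of $\Sigma$, modulo a cyclic subgroup of $\Gamma$, is the complement of $\{x=0\}$ in a bidisc with coordinates $(x,v)$. Suppose that $M$ is given there by $v=v_M(x)$, with $v_M$ holomorphic at $0$. The first homology of the complement of both curves is generated by their meridians. Let $\nu_0$ be the value of $\nu$ on a meridian of $\{x=0\}$. By Theorem 4.1, a holomorphic germ $(x(t),v(t))$ with $x(0)=0$, contained in neither curve, has
$$\nu=\nu_0\operatorname{ord}_0x+3\operatorname{ord}_0\bigl(v-v_M(x)\bigr)\ \ge\ \nu_0\operatorname{ord}_0x$$
on small circles. The same inequality holds if $M$ does not meet the bidisc.

*Proof of Theorem 5.1.* If $f$ extends holomorphically over $t=0$, then $h$ is bounded and $\nu\ge0$ by Theorem 4.1(b). In general, Lemma 5.2 leaves three cases.

*Case A: $Z$ has a real limit.*

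Only finitely many chambers occur on a strip, so $h\to0$. Choose circles of radii tending to zero that avoid the discrete set $f^{-1}(M)$. Perturb their images slightly, so that they avoid $\Sigma_{\mathbb R}$ and are transverse to the walls. By Lemmas 5.2 and 2.2, hypotheses (i) and (ii) of Lemma 4.4 hold. If (iii) holds too, then $\nu=0$ on infinitely many of the circles.

Otherwise, $f$ accumulates on a strip at a point $o'\in\Gamma o$. As $Z$ is a local homeomorphism and $Z\circ f$ converges, $f$ converges to $o'$ on every strip. So $g$ fixes $o'$, and permutes the three simple objects of its heart. Being unipotent on $K$, it is trivial. Thus $f$ extends holomorphically.

*Case B: $f$ takes values in one chamber for $\Im\tau\gg0$.*

We may assume that this chamber is $U$, so that $g=L^n$. The function $q=e^{2\pi ia}$ is single-valued and bounded. Hence it is holomorphic at $t=0$, of order $n\ge0$. In particular $h=O(|\log|t||)$. By (2.1), the single-valued function $u$ satisfies $\Re u>-1-\frac12h^2$. So $u$ is holomorphic at $0$ as well.

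Suppose $n=0$. Then $a$ and $b$ are holomorphic at $0$, and $\Im a(0)>0$. Let $(B_1,y_1)$ be the limit of $(B,y)$. The holomorphic function $aB_1+b$ is either constant, or takes real values smaller than $y_1$ near $0$. In both cases, some point of $U$ has $B=B_1$ and $y\le y_1$. The inequalities defining $U$ are preserved when $y$ increases. So the limit lies in $U$, and $f$ extends.

Suppose $n>0$. For bounded $u$ and small $q\ne0$, the pair $(q,u)$ gives coordinates on $U/\langle L\rangle$, and $M$ is the graph of $u_M$. Consider the meridian $u=0$, $|q|=\varepsilon$. On it, (2.1) gives $B=\Re a$ and $\Delta=-\frac12h^2$. Since $u_M(0)=-\frac18$, the point of $M$ with the same $(B,y)$ has
$$(\Im a)^2=h^2+\tfrac14+o(1)$$
as $\varepsilon\to0$. Hence $\Im w<0$ along the meridian, while $B$ increases by $1$. So $\nu_0=1$, and Remark 5.3 gives $\nu\ge n>0$.

*Case C: neither A nor B holds.*

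By Lemma 2.2, no component of $\Sigma_{\mathbb R}$ is met at arbitrarily large height in a strip, since $Z$ would then have a real limit. So some wall is met at arbitrarily large height. We may assume that it is $W_E^+$. Then $x=Z(E)$ has a real limit. For the same reason, a wall whose class lies outside the span of $\delta$ and $[E]$ is avoided above some height. Hence the top of every sufficiently wide strip maps into the open set
$$V_E=\bigcup_{j\in\mathbb Z}\operatorname{ST}_E^j\,(U\cup W_E^+).$$
In particular, $gW_E^+$ is a wall in $V_E$. By (2.3), $g=\operatorname{ST}_E^k$ for some $k$.

On $V_E$, the function $x$ has no zeros, and it is negative real exactly on the walls. It has a continuous logarithm with $|\Im\log x-2\pi j|<\pi$ on $\operatorname{ST}_E^jU$. By (2.2), the function
$$v=a-\frac{3r_E}{2\pi i}\,x\log x$$
is invariant under $\operatorname{ST}_E$, and $(x,v)$ embeds $V_E/\langle\operatorname{ST}_E\rangle$ into $\mathbb C^2$.

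Along $f$, the function $x$ is holomorphic at $t=0$, of order $k$. The difference $h-\Im v$ is bounded and $h>0$. So $v$ is holomorphic at $0$ too, and $h$ is bounded. The limit of $Z$ is thus finite. It is not real, whereas $x(0)$ is real. Therefore $\Im a$ has a positive limit.

Suppose $x(0)\ne0$. Then $g=1$, and $p=-r_Ex$ has a limit in $(0,1]$. On $V_E$, every positive real value of $p$ is smaller than $1$. By the open mapping theorem, $p(0)<1$. So $f$ extends, with value in $W_E^+$.

Suppose $x(0)=0$. By Theorem 2.1 and (A1), the image of $V_E$ contains the complement of $\{x=0\}$ in a bidisc around $(0,v(0))$. As $x\to0$, the coordinates $(B,\Delta)$ of the representative in $\overline U$ tend to $(\mu_E,\Delta_E)$.

If $r_E\ge2$, then $\Im w>0$ on a small such bidisc, by (3.1). Hence $\nu=0$.

If $r_E=1$, we may assume $E=\mathcal O$. By Lemma 3.2, the points of $M$ with $(B,\Delta)$ near $(0,0)$ come from a punctured neighborhood of $z=-\frac1{27}$. There $x$ is a local coordinate, by the reflection argument in that lemma, and $v$ is single-valued and bounded. So they form a graph $v=v_M(x)$ with $v_M$ holomorphic at $0$. For fixed $v\neq v_M(0)$, we have $w\to v-v_M(0)$ and $B\to0$ as $x\to0$. Thus $\nu_0=0$, and Remark 5.3 gives $\nu\ge0$.

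Finally, $h$ is unbounded only in Case B with $n>0$, and there $\nu>0$. $\square$

## 6. Uniqueness of the mirror family

*Proof of Theorem 1.* The mirror family becomes a family over a smooth curve after pulling back to the threefold cover $\mathbb C\setminus\mu_3$ of $\mathcal M_{\Gamma_1(3)}$. It is algebraic, because the Picard–Fuchs equation has regular singularities and unipotent monodromy at the cusps. So $M\subset\Sigma^{\rm alg}$.

Conversely, let $f$ be an algebraic family over $C$ whose image is not contained in $M$. Since $M$ is a closed analytic curve, $f^{-1}(M)$ descends to a discrete subset of $C$. Choose a circle around each puncture as in Theorem 5.1, and let $S\subset C$ be the compact surface that they bound. Remove small discs around the finitely many points of $S$ that map to $M$. Theorem 4.1 gives
$$3\sum_{s\in S}\operatorname{mult}_s(f,M)+\sum_{\text{punctures}}\nu=0 .$$
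Every term is non-negative, so every term is zero. By Theorem 5.1, $h\circ f$ is bounded. By Proposition 2.3, $f$ is constant.

A non-constant algebraic family therefore takes values in $M$. Since $I$ is an equivariant embedding, $I^{-1}\circ f$ defines a holomorphic map $C\to\mathcal M_{\Gamma_1(3)}$. It is algebraic by the great Picard theorem. $\square$

*Proof of Corollary 2.* The curve lies in $U$ for $\Im a\gg0$, by (2.1). By Theorem 1, it lies in the image of an algebraic family if and only if it lies in $M$. This means $u=u_M$. The genus zero mirror theorem for the local $\mathbb P^2$ [LLY, CKYZ] expresses the periods $\omega_1,\omega_2$ of [BM, Section 9.2] as
$$(2\pi i)^2(\omega_2-\omega_1^2)=-6\sum_{d\ge1}d\,N_d\,e^{2\pi id\omega_1}.$$
The embedding $I$ is given by $a=\omega_1-\frac12$ and $b=-\frac12\omega_2+\frac12\omega_1-\frac14$. Substituting gives the stated formula for $u_M$. $\square$

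## 7. K3 surfaces and abelian threefolds

In these cases, a plurisuperharmonic function takes the place of the linking number.

**Lemma 7.1.** *Let $V$ be a real quadratic space of signature $(2,n)$. Let $\Omega$ be a holomorphic map from a disc to $V_{\mathbb C}$ such that $(\Omega,\Omega)=1$, and such that $\Re\Omega$ and $\Im\Omega$ span a positive plane. Write $(\Omega,\overline\Omega)=\cosh\lambda$ with $\lambda>0$. Then $\lambda$ is superharmonic, and it is constant only if $\Omega$ is constant.*

*Proof.* Put $\kappa=\cosh\lambda$. Since $(\Omega',\Omega)=0$, we can write $\Omega'=c(\overline\Omega-\kappa\Omega)+\Psi$, with $\Psi$ orthogonal to the positive plane. Then
$$\partial\kappa=c(1-\kappa^2),\qquad\partial\bar\partial\kappa=|c|^2\kappa(\kappa^2-1)+(\Psi,\overline\Psi).$$
It follows that $\sinh\lambda\cdot\partial\bar\partial\lambda=(\Psi,\overline\Psi)\le0$. If $\lambda$ is constant, then $c=0$ and $\Psi=0$. $\square$

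We also use that a positive superharmonic function on the complement of a discrete subset of an algebraic curve is constant.

*Proof of Theorem 3.* (a) Write $Z=(\Omega,-)$, using the Mukai pairing. By [Br3, Theorem 1.1], $\Re\Omega$ and $\Im\Omega$ span a positive plane. Suppose that $(\Omega,\Omega)$ does not vanish identically on a family. Away from its zeros, normalize $\Omega$ locally as in Lemma 7.1. The function $\lambda$ is single-valued, since autoequivalences act by isometries. Hence $\lambda$ is constant, and so is the family.

For the converse, recall that $\operatorname{Stab}^\dagger$ is a Galois cover of its image, with deck transformations given by autoequivalences [Br3]. The autoequivalences preserving $\operatorname{Stab}^\dagger$ induce an arithmetic group of isometries [Ha]. Let $\Gamma'$ be a neat subgroup of finite index. The isotropic locus covers the complement of the root hyperplanes in a type IV domain, and the quotient of this complement by $\Gamma'$ is a smooth quasi-projective variety of positive dimension.

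Any point of this variety lies on a smooth algebraic curve $C$. By the covering property, $\widetilde C$ lifts equivariantly to $\Sigma$, through any prescribed preimage of the point. The resulting family is algebraic by the monodromy and nilpotent orbit theorems [Sch].

(b) By [BMS, Theorem 1.4], the component is the universal cover of the set of central charges for which the cubic polynomial $x\mapsto Z(e^{xH})$ has all three roots in the upper half-plane $\mathbb H$. So $\Sigma=\operatorname{Sym}^3\mathbb H$. By [Or], $\Gamma=\operatorname{PSL}_2(\mathbb Z)$, acting diagonally. The locus in the statement is the small diagonal. It is swept out by an algebraic family over a modular curve.

For distinct $x,x'\in\mathbb H$, consider the polynomial $\Omega=(X-x)(X-x')$. The discriminant has signature $(2,1)$ on real quadratic polynomials, and
$$(\Omega,\Omega)=(x-x')^2,\qquad(\Omega,\overline\Omega)=|x-x'|^2+8\,\Im x\,\Im x'.$$
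So Lemma 7.1 applies after rescaling, and gives a $\Gamma$-invariant function $\lambda(x,x')$.

Consider a family not contained in the small diagonal. Away from a discrete set, the minimum of $\lambda$ over pairs of distinct roots is single-valued, positive and superharmonic. Hence it is constant. A pair attaining this minimum at some point is constant, by the minimum principle and Lemma 7.1.

The monodromy preserves the non-empty finite set of constant roots, so it is finite. On a finite cover of $C$, the remaining root is a holomorphic map to $\mathbb H$, and hence is constant. So the family is constant. $\square$

## Appendix A. Exceptional bundles on the projective plane

We use the following results from [DLP, Dr, GR, Ru]; see also [LZ, Section 1.1].

**(A1)** An exceptional bundle is slope-stable and determined by its slope. We have $\delta^{DP}(\mu_E)=1-\Delta_E$. The points $(\mu_E,\Delta_E)$ have no accumulation point below the graph of $\delta^{DP}$.

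**(A2)** If $E,F$ are exceptional and $0<\mu_F-\mu_E<3$, then $\chi(F,E)\le0$. This follows from stability and Serre duality.

**(A3)** Let $(E_0,E_1,E_2)$ be an exceptional triple of bundles, with slopes $\mu_i$ and ranks $r_i$. Its classes form a basis of $K$, and each member is determined by the other two. We have
$$\mu_0<\mu_1<\mu_2<\mu_0+3,\qquad\mu_1-\mu_0=\frac{r_2}{r_0r_1},\qquad r_0^2+r_1^2+r_2^2=3r_0r_1r_2 .$$
The right mutations $E_0',E_1'$ through $E_2$ are bundles, of classes $[E_i']=\chi(E_i,E_2)[E_2]-[E_i]$. The triples $(E_0,E_2,E_1')$, $(E_2,E_0',E_1')$ and $(E_1,E_2,E_0(3))$ are exceptional.

**(A4)** Let $E$ be exceptional of slope $\beta$, and let $\alpha$ be an exceptional slope with $\beta-3<\alpha<\beta$. Then there is an exceptional triple $(G,G',E)$ with $\mu_G\le\alpha<\mu_{G'}$.

To see this, put $x=\frac12\bigl(3-\sqrt{9-4/r_E^2}\bigr)$. Mutating the first two members of a triple ending in $E$ gives triples $(G_k,G_{k+1},E)$ for all $k\in\mathbb Z$. The slopes of the $G_k$ increase from $\beta-3+x$ to $\beta-x$. The only exceptional slope in $[\beta-x,\beta+x]$ is $\beta$, and similarly for $\beta-3$. So $\alpha$ lies strictly between the two limits.
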